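\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LP}{\mathrm{LP}}

\begin{document}
\title{Improved Approximations for $(n-4)$- and $(n-5)$-Node Connectivity Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In $k$-node-connectivity augmentation, a $k$-node-connected graph on $n$ nodes must be made $(k+1)$-node-connected by buying links of minimum total cost from a given set. The largest NP-hard case is $k=n-4$. For it, G\'alvez, Hyatt-Denesik, Jabal Ameli and Sanit\`a obtained the approximation factors $\frac32$ for general costs and $\frac43$ for unit costs.

We give a deterministic $(\frac{67}{59}+\eps)$-approximation for general costs. This lowers both factors to $1.136<\frac87$.

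The method also applies to $k=n-5$, where it gives a deterministic $\frac{17}{12}$-approximation for general costs. To our knowledge, this is the first factor below $2$ for that case.
\end{abstract}

\section{Introduction}

An instance of \emph{$k$-node-connectivity augmentation} consists of an undirected $k$-node-connected graph on $n$ nodes and a set of candidate edges with nonnegative costs, called \emph{links}. One asks for a cheapest set of links whose addition raises the node connectivity to $k+1$. The instance is \emph{unweighted} if all links cost $1$.

The problem is APX-hard already for $k=1$~\cite{KKL}. For arbitrary $k$, Nutov~\cite{Nutov} obtained the factor $O(\log\min\{\frac{n}{n-k},n-k\})$. Belgi and Nutov~\cite{BN} recently gave the first constant factor valid for all $n$ and $k$, namely $\frac{17}{3}$.

More is known when $k$ is very close to $n$. The cases $k=n-2$ and $k=n-3$ can be solved in polynomial time, while the weighted case $k=n-4$ is NP-hard~\cite{BK}. G\'alvez, Hyatt-Denesik, Jabal Ameli and Sanit\`a~\cite{GHJS} proved that even the unweighted problem is APX-hard for $k=n-d$, for a range of $d$ that includes every constant $d\ge4$. For $k=n-4$ they improved the previous factor $2$ to $\frac32$, and to $\frac43$ for unweighted instances. These are the best bounds we are aware of, and they are the ones reported in~\cite{BN}. For $k=n-5$ we know of no earlier factor below $2$.

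\subsection{Our results and techniques}

Our main result is a $(\frac{67}{59}+\eps)$-approximation for weighted $(n-4)$-node-connectivity augmentation (Theorem~\ref{thm:four}). It reduces the guaranteed excess over the optimum from $50\%$ to $13.6\%$, and so it also improves the unweighted bound of~\cite{GHJS}. Our second result is a $\frac{17}{12}$-approximation for weighted $(n-5)$-node-connectivity augmentation (Theorem~\ref{thm:five}).

As in~\cite{BK,BV,GHJS}, we work in the complement graph, where the links have to hit certain stars and certain other complete bipartite subgraphs. The algorithms of~\cite{GHJS} are combinatorial, whereas ours round a linear program. The program is exact for the stars alone, and it is also exact on every edge set of bounded size. We partition the edges, sample a solution independently on each part, and repair whatever is missed. A star that meets $j$ parts is missed with probability at most $(1-1/j)^j$.

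The main task is to choose the partition. For $k=n-4$, a potential argument finds a cheap set of stars whose omission leaves an instance of bounded treewidth. Such an instance splits into bounded parts at negligible cost. This alone gives the factor $\frac{31}{27}+\eps$, and the largest loss occurs at nodes that lie on no $4$-cycle. A second rounding loses nothing at those nodes, and the better of the two solutions gives $\frac{67}{59}+\eps$. For $k=n-5$, we show that the copies of $K_{2,3}$ overlap only in a path-like or cycle-like way, and we again balance two roundings.

Several ingredients come from earlier work. Requiring exactness on small subinstances is in the spirit of Adjiashvili's relaxation for tree augmentation~\cite{Adj}. The estimate $(1-1/j)^j$ is the usual one for randomized rounding~\cite{GW}. The splitting of graphs of bounded degree and treewidth is due to Dvo\v{r}\'ak~\cite{Dvorak} (see also~\cite{DS}). Our potential argument is a weighted version, with two kinds of deletion, of the delete-and-suppress method for finding large induced series-parallel subgraphs (see~\cite{BEZ} and its references).

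We do not determine the best possible factor for $k=n-4$. It exceeds $1$ unless $\mathrm{P}=\mathrm{NP}$~\cite{GHJS}, and we do not claim that $\frac{67}{59}$ is tight. We also leave open whether a factor below $2$ can be achieved for $k=n-d$ with every fixed $d$. The running times are polynomial but involve very large constants.

\subsection{Organization of the paper}

Section~\ref{sec:prelims} recalls the covering formulation and sets up the relaxation and its rounding. Sections~\ref{sec:four} and~\ref{sec:five} treat $k=n-4$ and $k=n-5$. The proofs of the structural lemmas and of two standard facts are in the Appendix.

\section{From obstruction covering to independent sampling}\label{sec:prelims}

We use the following problem from~\cite{GHJS}. Subgraphs need not be induced.

\begin{definition}[$d$-Obstruction Covering]
An instance $(G,d,L,c)$ consists of a simple graph $G=(V,E)$ with no subgraph $K_{i,j}$ such that $i,j\ge1$ and $i+j>d$, a set of links $L\subseteq E$, and costs $c_e\ge0$ for $e\in L$. An \emph{obstruction} is a subgraph $K_{i,j}$ with $i,j\ge1$ and $i+j=d$. The task is to find a cheapest set of links that contains an edge of every obstruction.
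\end{definition}

\begin{theorem}[\cite{BK,BV,GHJS}]\label{thm:reduction}
Let $G$ be the complement of an $(n-d)$-node-connected graph on $n$ nodes, and let $L\subseteq E(G)$ be links with costs $c$. Then $(G,d,L,c)$ is a $d$-Obstruction Covering instance, and its feasible solutions are exactly those of the augmentation instance.
\end{theorem}

From now on $d\in\{4,5\}$, the instance is feasible, and $opt$ is an optimal solution. We identify an obstruction with its edge set. The graph $G$ has maximum degree at most $d-1$, so every edge lies in $O(1)$ obstructions. The nodes of degree $d-1$ are the \emph{terminals}, and $T$ denotes their set. The obstructions are the \emph{stars} $\delta(v)$ for $v\in T$ and the copies of $K_{2,d-2}$.

Let $m(O)$ be the cost of a cheapest link in the obstruction $O$. For $v\in T$ let $\mu(v)=m(\delta(v))$, and for $X\subseteq T$ let $\mu(X)=\sum_{v\in X}\mu(v)$.

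In the relaxation, each terminal names one link that is responsible for it.

\begin{definition}
A \emph{configuration} on $S\subseteq E$ consists of a set $F\subseteq S\cap L$ and a set of \emph{pointers} $(v,e)$, where $e\in F$ and $v\in T$ is an endpoint of $e$. Every terminal $v$ must have at most one pointer, and exactly one if $\delta(v)\subseteq S$. The configuration is \emph{feasible} if $F$ meets every obstruction contained in $S$.
\end{definition}

We encode a configuration by its incidence vector, with coordinates $x_e$ for the edges and $y_{v,e}$ for the pointers. Let $\cP(S)$ be the convex hull of the feasible configurations on $S$. Let $\cP_0$ be the convex hull of \emph{all} configurations on $E$. The latter configurations meet every star but may miss other obstructions. Write $c(x)=\sum_{e\in L}c_ex_e$, and for a constant $r$ consider
\begin{equation}\tag{$\LP_r$}
\begin{aligned}
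\min\ c(x)\quad\text{subject to}\quad &(x,y)\in\cP_0,\\
&x(O)\ge1 &&\text{for every obstruction }O,\\
&(x,y)|_S\in\cP(S) &&\text{for every }S\subseteq E\text{ with }|S|\le r.
\end{aligned}
\end{equation}
Here $(x,y)|_S$ keeps the coordinates $x_e$ and $y_{v,e}$ with $e\in S$. Pointing each terminal to an incident link of $opt$ gives a feasible point, so the optimal value is at most $c(opt)$. Every feasible point satisfies
\begin{equation}\label{eq:m}
m(O)\le\sum_{e\in O\cap L}c_ex_e\qquad\text{for every obstruction }O.
\end{equation}
The next lemma reduces to weighted matching (Appendix~\ref{app:lp}).

\begin{lemma}\label{lem:lp}
For constant $r$, an optimal solution $(x,y)$ of $\LP_r$ can be found in polynomial time. In polynomial time one can also write $(x,y)$ as a convex combination of configurations on $E$, and each $(x,y)|_S$ with $|S|\le r$ as a convex combination of feasible configurations on $S$.
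\end{lemma}

A \emph{plan} is a partition of $E$ into parts $E_0,E_1,\dots,E_s$ with $|E_i|\le r$ for $i\ge1$. The part $E_0$ may be empty or arbitrarily large. Given a plan, define
\[
p(O)=\begin{cases}
(1-1/j)^j&\text{if $O$ is a star that meets exactly $j$ parts,}\\
0&\text{if $O$ is not a star and $O\subseteq E_i$ for some $i\ge1$,}\\
1&\text{otherwise.}
\end{cases}
\]
For $j=1,2,3,4$, the first line takes the increasing values $0,\frac14,\frac8{27},\frac{81}{256}$.

\begin{lemma}\label{lem:plan}
Given a plan and the solution $(x,y)$ of Lemma~\ref{lem:lp}, one can find in deterministic polynomial time a feasible set of links of cost at most $c(x)+\sum_Op(O)m(O)$.
\end{lemma}

\begin{proof}
For each $i\ge1$, sample a feasible configuration on $E_i$ with mean $(x,y)|_{E_i}$. For $i=0$, sample a configuration on $E$ with mean $(x,y)$ and restrict it to $E_0$. All samples are independent. The union $F$ of the sampled link sets has expected cost $c(x)$. We make $F$ feasible by adding a cheapest link of each obstruction that it misses.

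We claim that $F$ misses $O$ with probability at most $p(O)$. This is clear if $O$ is not a star. Let $O=\delta(v)$ meet $j$ parts. A configuration has at most one pointer from $v$, so the sample on $E_i$ has one with probability $q_i=\sum_{e\in O\cap E_i}y_{v,e}$. These $j$ numbers sum to $1$ because $(x,y)\in\cP_0$. By independence and the AM--GM inequality, $F$ misses $O$ with probability at most $\prod_i(1-q_i)\le(1-1/j)^j$.

To derandomize, fix the samples one at a time without increasing the conditional expectation of $c(F)+\sum_{O:\,O\cap F=\emptyset}m(O)$. This takes polynomial time, since each distribution has polynomial support and the probability of missing $O$ is a product over the parts.\qed
\end{proof}

The \emph{overlap graph} $\Omega(\cK)$ of a family $\cK$ of obstructions has vertex set $\cK$, and two obstructions are adjacent if they share an edge. A \emph{cluster} of $\cK$ is the union of the obstructions in one connected component of $\Omega(\cK)$. The clusters are thus pairwise disjoint subsets of $E$. We build plans from clusters using the following form of the result of~\cite{Dvorak,DS}, proved in Appendix~\ref{app:split}.

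\begin{lemma}\label{lem:split}
For all constants $t$ and $\eps>0$ there is a constant $b=b(t,\eps)\ge1$ with the following property. Given a family $\cK$ such that $\Omega(\cK)$ has treewidth at most $t$, one can find in polynomial time a subfamily $\cZ\subseteq\cK$ such that:
\begin{enumerate}
\item every cluster of $\cK\setminus\cZ$ has at most $b$ edges;
\item the sum of $m(O)$ over all obstructions $O$ of $G$ that share an edge with a member of $\cZ$ is at most $\eps\,c(x)$, for every $x\ge0$ satisfying~\eqref{eq:m}.
\end{enumerate}
\end{lemma}

We call the obstructions in the second item \emph{damaged}. They include the members of $\cZ$.

\section{A $(\frac{67}{59}+\eps)$-approximation for weighted $(n-4)$-node connectivity augmentation}\label{sec:four}

The goal of this section is our main result.

\begin{theorem}\label{thm:four}
For every fixed $\eps>0$, weighted $(n-4)$-node-connectivity augmentation has a deterministic polynomial-time $(\frac{67}{59}+\eps)$-approximation algorithm. In particular, it has a $1.136$-approximation algorithm.
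\end{theorem}

The algorithm solves $\LP_r$ for $r=b(79,\eps)$, rounds the optimal solution $(x,y)$ in two ways, and returns the cheaper result. The first rounding gives up a chosen set of stars and samples independently on bounded clusters. The second takes a single sample that meets all stars and then repairs the $4$-cycles.

Here $G$ has maximum degree at most $3$ and contains no $K_{2,3}$. We call its $4$-cycles \emph{squares}. An edge is \emph{inner} if it lies in a square, and \emph{outer} otherwise. A \emph{port} is a node incident to edges of both kinds. It has two inner edges and one outer edge, so it is a terminal. Let $P$ be the set of ports, and let $\Lambda$ be the set of terminals that lie in no square.

Two adjacent edges lie in at most one square, since two such squares would form a $K_{2,3}$. Hence every port lies in exactly one square, and every edge lies in at most two.

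The next lemma chooses the stars to give up. Giving up a star will cost $\frac8{27}\mu(v)$ if $v\in\Lambda$, and $\frac14\mu(v)$ if $v\in P$. The lemma says that a quarter of the total of these amounts is enough to reach bounded treewidth. Its proof is in Appendix~\ref{app:release}.

\begin{lemma}\label{lem:release}
One can find in polynomial time a set $R\subseteq\Lambda\cup P$ such that:
\begin{enumerate}
\item $\frac8{27}\mu(R\cap\Lambda)+\frac14\mu(R\cap P)\le\frac2{27}\mu(\Lambda)+\frac1{16}\mu(P)$;
\item if $\cK$ consists of all obstructions except the stars $\delta(v)$ with $v\in R$, then $\Omega(\cK)$ has treewidth at most $79$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:first}
One can find in polynomial time a feasible solution $F_1$ with
\[
c(F_1)\le(1+\eps)\,c(x)+\tfrac2{27}\mu(\Lambda)+\tfrac1{16}\mu(P).
\]
\end{lemma}

\begin{proof}
Take $R$ and $\cK$ from Lemma~\ref{lem:release}, and then $\cZ$ from Lemma~\ref{lem:split}. Consider the plan with $E_0=\emptyset$ whose other parts are the clusters of $\cK\setminus\cZ$ and the single edges outside these clusters.

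The damaged obstructions contribute at most $\eps\,c(x)$ to the bound of Lemma~\ref{lem:plan}. An undamaged member $O$ of $\cK$ lies in one cluster, so $p(O)=0$. The star of a node of $R\cap\Lambda$ meets at most three parts, so it has $p\le\frac8{27}$. Finally, suppose that the star of $v\in R\cap P$ is undamaged. Then the square through $v$ is not in $\cZ$, and so the two inner edges at $v$ lie in one cluster. This star meets at most two parts and has $p\le\frac14$. The first item of Lemma~\ref{lem:release} now gives the bound.\qed
\end{proof}

For the second rounding, let $\Delta=c(x)-\frac12\mu(\Lambda)-\frac12\mu(P)$.

\begin{lemma}\label{lem:second}
We have $\Delta\ge0$, and one can find in polynomial time a feasible solution $F_2$ with
\[
c(F_2)\le c(x)+\tfrac18\mu(P)+\tfrac32\Delta.
\]
\end{lemma}

\begin{proof}
Sample a configuration on $E$ with mean $(x,y)$, and let $M$ be its link set. Then $M$ meets every star. Add a cheapest link of each square that $M$ misses. We can try all configurations in the decomposition of Lemma~\ref{lem:lp}, so it suffices to bound the expected cost.

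Define the \emph{excess} of a link $e\in M$ by
\[
\mathrm{ex}(e)=c_e-\tfrac12\,\mu\bigl(\{v\in\Lambda\cup P:\ (v,e)\text{ is a pointer}\}\bigr).
\]
It is nonnegative, because $\mu(v)\le c_e$ for each terminal endpoint $v$ of $e$. Every terminal has exactly one pointer, so $\mathbb{E}[\mathrm{ex}(M)]=\Delta$. In particular $\Delta\ge0$.

Fix a square $Q$. Put $m=m(Q)$, $\sigma=\frac12\mu(P\cap V(Q))$ and $N=|M\cap Q|$. No node of $Q$ is in $\Lambda$, and each port of $Q$ points to only one link. Therefore
\begin{equation}\label{eq:excess}
\mathrm{ex}(M\cap Q)\ge\max\{0,\,Nm-\sigma\}.
\end{equation}
We claim that
\begin{equation}\label{eq:square}
m\Pr[N=0]\le\tfrac14\sigma+\tfrac34\,\mathbb{E}[\mathrm{ex}(M\cap Q)].
\end{equation}
This is immediate if $m\le\sigma/4$. Otherwise let $\theta=m-\sigma/4>0$. Then every outcome satisfies
\begin{equation}\label{eq:pointwise}
m\cdot\mathbf{1}[N=0]+\theta(N-1)-\tfrac14\sigma\le\tfrac34\max\{0,\,Nm-\sigma\}.
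\end{equation}
Indeed, the left side is $0$ if $N=0$. If $1\le N\le4$, it equals $(N-1)m-\frac N4\sigma$. This is at most $\frac{N-1}{N}(Nm-\sigma)$ because $\frac{N-1}{N}\le\frac N4$, and we have $0\le\frac{N-1}{N}\le\frac34$. Now take expectations in~\eqref{eq:pointwise}. Using $\mathbb{E}[N]=x(Q)\ge1$ and~\eqref{eq:excess}, we obtain~\eqref{eq:square}.

Sum~\eqref{eq:square} over all squares. Every port lies in one square and every link in at most two, so the expected cost of the added links is at most $\frac18\mu(P)+\frac32\Delta$.\qed
\end{proof}

The theorem follows by averaging the two bounds.

\begin{proof}[of Theorem~\ref{thm:four}]
Pass to $4$-Obstruction Covering by Theorem~\ref{thm:reduction}, and return the cheaper of $F_1$ and $F_2$. By Lemmas~\ref{lem:first} and~\ref{lem:second}, its cost is at most
\begin{align*}
\tfrac{54}{59}c(F_1)+\tfrac5{59}c(F_2)
&\le(1+\eps)\,c(x)+\tfrac4{59}\mu(\Lambda)+\tfrac4{59}\mu(P)+\tfrac{15}{118}\Delta\\
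&\le(1+\eps)\,c(x)+\tfrac8{59}\bigl(\tfrac12\mu(\Lambda)+\tfrac12\mu(P)+\Delta\bigr)\\
&=\bigl(\tfrac{67}{59}+\eps\bigr)c(x)\le\bigl(\tfrac{67}{59}+\eps\bigr)c(opt).
\end{align*}
For $\eps=0.0004$ the factor is below $1.136$.\qed
\end{proof}

\begin{remark}
Without the constraints $(x,y)|_S\in\cP(S)$, the integrality gap would be at least $\frac65$. Take a cycle $v_1\dots v_8$ of links with alternating costs $3$ and $2$, where $v_1v_2$ costs $3$. Add the non-links $v_1v_6$, $v_2v_5$, $v_3v_8$ and $v_4v_7$ to obtain the cube. The average of the two perfect matchings of the cycle satisfies the remaining constraints and costs $10$. A feasible solution contains one of $v_1v_2,v_5v_6$ and one of $v_3v_4,v_7v_8$. These two links cost $6$ and leave four consecutive nodes of the cycle, which cost at least $6$ more to cover.
\end{remark}

\section{A $\frac{17}{12}$-approximation for weighted $(n-5)$-node connectivity augmentation}\label{sec:five}

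We now turn to the next value of $k$.

\begin{theorem}\label{thm:five}
Weighted $(n-5)$-node-connectivity augmentation has a deterministic polynomial-time $\frac{17}{12}$-approximation algorithm.
\end{theorem}

Here $G$ has maximum degree at most $4$. We call a copy of $K_{2,3}$ a \emph{theta}. The algorithm groups almost all thetas into bounded clusters, and compares two plans that treat the remaining edges differently. The grouping rests on the following lemma, proved in Appendix~\ref{app:theta}.

\begin{lemma}\label{lem:theta}
The overlap graph of the family of all thetas has treewidth at most an absolute constant $t_0$.
\end{lemma}

Apply Lemma~\ref{lem:split} to this family $\cK$ with $\eps=\frac1{500}$. Let $b=b(t_0,\eps)$ and $r=3b+4$, and let $(x,y)$ be an optimal solution of $\LP_r$.

An edge is \emph{free} if it lies in no cluster of $\cK\setminus\cZ$. Let $f(v)$ be the number of free edges at a terminal $v$. A cluster that has an edge at $v$ has at least two, so $f(v)\in\{0,1,2,4\}$. Moreover, $v$ is incident to at most one cluster, unless it has two edges in each of two clusters. In the latter case we call $v$ \emph{crossing}. Define the following coefficients.
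\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccccc}
&\ f(v)=4\ &\ f(v)=2\ &\ f(v)=1\ &\ \text{crossing}\ &\ \text{all other nodes}\\\hline
\rho_1(v)\ &\frac{81}{320}&\frac{16}{81}&\frac18&\frac14&0\\
\rho_2(v)\ &0&\frac14&\frac14&\frac14&0
\end{array}
\]

\begin{lemma}\label{lem:twoplans}
For $i=1,2$, one can find in polynomial time a feasible solution $F_i$ with $c(F_i)\le(1+\eps)\,c(x)+\sum_{v\in T}\rho_i(v)\mu(v)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:plan} to two plans. In both, each cluster lies inside a part other than $E_0$. So the thetas contribute at most $\eps\,c(x)$, and only the stars remain to be considered.

For $F_2$, the parts are the clusters and the set $E_0$ of all free edges. Every star meets at most two parts, and it meets only one if $\rho_2(v)=0$. This gives the bound.

For $F_1$, let $T'=\{v\in T:f(v)\ge1\}$. Give $v\in T'$ the weight $g(v)=\frac{81}{256}\mu(v)$, $\frac8{27}\mu(v)$ or $\frac14\mu(v)$, according as $f(v)=4$, $2$ or $1$. Build $I\subseteq T'$ by the standard greedy rule (cf.~\cite{STY}): repeatedly select a remaining node $v$ that maximizes $g(v)/(f(v)+1)$, and discard it together with its neighbours along free edges. Such a step discards at most $f(v)+1$ nodes, so
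\[
g(I)\ge\sum_{v\in T'}\frac{g(v)}{f(v)+1}.
\]
No free edge has both endpoints in $I$. For each $v\in I$, add the free edges at $v$ to the cluster incident to $v$, or make them a new part if $f(v)=4$. Every other free edge forms a part by itself, and $E_0=\emptyset$. A cluster has at most $b$ nodes and gains at most two edges at each, so all parts have at most $r$ edges.

In this plan the star of each $v\in I$ lies in one part. The star of each $v\in T'\setminus I$ meets at most $\min\{4,f(v)+1\}$ parts, so it contributes at most $g(v)$. Together the nodes of $T'$ contribute at most
\[
g(T')-g(I)\le\sum_{v\in T'}\frac{f(v)}{f(v)+1}\,g(v)=\sum_{v\in T'}\rho_1(v)\mu(v).
\]
The star of a crossing node meets two parts, and every remaining star meets one.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:five}]
Pass to $5$-Obstruction Covering by Theorem~\ref{thm:reduction}, and return the cheaper of $F_1$ and $F_2$. Let $\rho=\frac9{11}\rho_1+\frac2{11}\rho_2$. Its values in the five columns of the table are $\frac{729}{3520}$, $\frac{41}{198}$, $\frac{13}{88}$, $\frac14$ and $0$. In particular, $\rho(v)\le\frac{729}{3520}$ unless $v$ is crossing.

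Suppose that $v$ is crossing and $uv\in E$. The edge $uv$ lies in a theta inside a cluster, and $v$ has only two edges in this cluster. Hence $u$ has degree $3$ in the theta. So $u$ has at most one free edge and is not crossing, which gives $\rho(u)+\rho(v)\le\frac{13}{88}+\frac14<\frac{729}{1760}$.

Thus $\rho(u)+\rho(v)\le\frac{729}{1760}$ for every edge $uv$. By Lemma~\ref{lem:twoplans} and~\eqref{eq:m},
\begin{align*}
\tfrac9{11}c(F_1)+\tfrac2{11}c(F_2)
&\le(1+\eps)\,c(x)+\sum_{e=uv\in L}\bigl(\rho(u)+\rho(v)\bigr)c_ex_e\\
&\le\bigl(1+\tfrac1{500}+\tfrac{729}{1760}\bigr)c(x)\le\tfrac{17}{12}\,c(opt).
\end{align*}
This bounds the cost of the cheaper solution.\qed
\end{proof}

\appendix

\section{Missing proofs of Section~\ref{sec:prelims}}

\subsection{Proof of Lemma~\ref{lem:lp}}\label{app:lp}

We first show how to minimize a linear function $\sum\alpha_ex_e+\sum\beta_{v,e}y_{v,e}$ over $\cP_0$. Every optimal configuration contains all links with $\alpha_e<0$. We take these links and reset their coefficients to $0$, so we may assume $\alpha\ge0$.

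Give each terminal $v$ the weight $\min_{e\in\delta(v)\cap L}(\alpha_e+\beta_{v,e})$. Give each link $e=uv$ between two terminals the weight $\alpha_e+\beta_{u,e}+\beta_{v,e}$. Finding a minimum-weight partition of $T$ into single nodes and such links is a weighted matching problem. Since $\alpha\ge0$, every such partition yields a configuration whose value is at most its weight. Conversely, a configuration yields a partition of no larger weight, obtained by pairing the terminals that point to the same link. So linear optimization over $\cP_0$ takes polynomial time.

For a $0/1$ polytope, polynomial-time linear optimization implies polynomial-time separation. It also allows any rational point of the polytope to be written as a convex combination of vertices in polynomial time~\cite[Chapter~6]{GLS}. This applies to $\cP_0$, and also to the polynomially many polytopes $\cP(S)$, each of which has $O(1)$ vertices. Hence we can separate over the feasible region of $\LP_r$, solve it by the ellipsoid method, and compute all the decompositions.\qed

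\subsection{Proof of Lemma~\ref{lem:split}}\label{app:split}

A \emph{tree-partition} of a graph is a partition of its vertices into bags indexed by the vertices of a tree, such that the endpoints of each edge lie in equal or adjacent bags. Its width is the size of a largest bag. We use two known results.
\begin{itemize}
\item A graph of treewidth at most $t$ and maximum degree at most $D\ge1$ has a tree-partition of width $O((t+1)D)$~\cite{DO,Wood}.
\item If a tree-partition of width $w$ exists, then one of width $O(w^7)$ can be found in polynomial time~\cite{BGJ}.
\end{itemize}
The degrees of $\Omega(\cK)$ are bounded by an absolute constant $D$. So we can compute a tree-partition of $\Omega(\cK)$ whose width is bounded by a constant $\kappa=\kappa(t)$. Root its tree.

For $O\in\cK$, let $\omega(O)$ be the sum of $m(O')$ over all obstructions $O'$ of $G$ that share an edge with $O$, including $O$ itself. Each edge lies in $O(1)$ obstructions and each obstruction has at most six edges. Hence~\eqref{eq:m} gives $\omega(\cK)\le C\,c(x)$ for an absolute constant $C$.

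Let $q=\lceil C/\eps\rceil$. For $0\le i<q$, let $\cZ_i$ be the union of the bags whose depth is congruent to $i$ modulo $q$. Let $\cZ$ be the one among these $q$ disjoint sets with the least $\omega$-weight. Then $\omega(\cZ)\le\eps\,c(x)$, which proves the second item.

The bags met by a component of $\Omega(\cK\setminus\cZ)$ form a subtree with fewer than $q$ levels. Any two adjacent bags of this subtree are joined by an edge of $\Omega(\cK)$, so the subtree has maximum degree at most $\kappa D$. The component therefore has at most $\kappa(\kappa D+1)^q$ members, and we can take $b=6\kappa(\kappa D+1)^q$.\qed

\section{Proof of Lemma~\ref{lem:release}}\label{app:release}

\paragraph{Blocks.}
A \emph{block} is a connected component of the subgraph formed by the inner edges. Blocks correspond to the ladders and hexagons of~\cite{GHJS}, but we need only the following count.

Two squares with a common node have a common edge, since all degrees are at most $3$. So the squares of a block can be listed in such a way that each one after the first shares an edge with an earlier one. Let $U_i$ be the union of the first $i$ squares. The quantity $3|V(U_i)|-2|E(U_i)|$ equals $4$ for $i=1$. It never increases, because a further square brings either no new node, or one new node and at least two new edges, or two new nodes and three new edges. Consequently,
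\begin{equation}\label{eq:block}
\text{at most four edges of $G$ leave $V(U_i)$.}
\end{equation}

\paragraph{Pieces and their potential.}
We start with $R=\emptyset$. At any time, $G_R$ denotes $G$ without the outer edges incident to $R$. We maintain a partition of $V$ into \emph{pieces}. Initially the pieces are the node sets of the blocks and the single nodes that lie in no square. The \emph{degree} of a node set is the number of edges of $G_R$ that leave it. A piece is \emph{branching} if its degree is at least $3$.

We keep the invariant that every piece has degree at most $4$, and that every branching piece $X$ is of one of the following two types. For each type we define a \emph{price} $\tau(X)$ and a \emph{potential} $\phi(X)$.
\begin{enumerate}
\item[(a)] $X=\{z\}$ with $z\in\Lambda$. We set $\tau(X)=\phi(X)=\frac2{27}\mu(z)$.
\item[(b)] $X$ contains a block such that all edges of $G_R$ leaving $X$ are outer edges at ports of this block. Let $h\in\{3,4\}$ be the degree of $X$, and let $a_1\le\dots\le a_h$ be the $\mu$-values of these $h$ distinct ports. We set $\tau(X)=a_1/8$ and $\phi(X)=(a_1+\dots+a_{h-2})/8$.
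\end{enumerate}
Non-branching pieces have potential $0$. The invariant holds initially by~\eqref{eq:block}. In type~(b) we have $\phi(X)\le\frac{h-2}{8h}\sum_ia_i\le\frac1{16}\sum_ia_i$. So the total initial potential is at most
\begin{equation}\label{eq:initial}
\tfrac2{27}\mu(\Lambda)+\tfrac1{16}\mu(P).
\end{equation}
The potential has the following property.
\begin{quote}
$(\ast)$ If a branching piece $X$ of degree $h$ loses $j\le h-2$ of its leaving edges, then its potential drops by at least $j\,\tau(X)$.
\end{quote}
For $j=h-2$, this holds because $\phi(X)\ge(h-2)\tau(X)$. For $h=4$ and $j=1$, it holds because the new potential is at most $a_2/8$.

\paragraph{The procedure.}
As long as possible, apply the first applicable rule below.
\begin{enumerate}
\item If there are between two and five pieces whose union has degree at most $2$, merge them.
\item If a piece has degree $1$, merge it with the adjacent piece.
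\item Choose a branching piece $X$ of minimum price. If it has type~(a), add $z$ to $R$. If it has type~(b), add the port corresponding to $a_1$. Then merge each piece whose degree has just fallen from $2$ to $1$ with its adjacent piece.
\end{enumerate}
Rule~1 creates a non-branching piece. Under Rules~2 and~3, a piece only absorbs pieces of degree $1$ and loses leaving edges. So all rules preserve the invariant, and none increases the potential. Each rule reduces the number of pieces or of edges, so there are $O(|V|)$ steps.

At the end no piece is branching. Since Rule~1 does not apply, no two pieces are adjacent. All pieces then have degree $0$, and Rule~1 again shows that $V$ is the only piece.

\paragraph{The cost of $R$.}
Consider the moment just before an application of Rule~3. No piece has degree $1$. By Rule~1, no two pieces of degree $2$ are adjacent, and no piece of degree $2$ has both of its edges going to the same piece. Hence every edge leaving $X$ \emph{reaches} a branching piece $Y\ne X$, either directly or through one piece of degree $2$. Different edges of $X$ arrive along different edges. When Rule~3 deletes an edge of $X$, the intermediate piece (if any) is absorbed by $Y$, and $Y$ loses one leaving edge. Also, $\tau(Y)\ge\tau(X)$ by the choice of $X$.

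If a port $v$ is added to $R$, then $X$ and one other branching piece each lose an edge. By~$(\ast)$, the potential drops by at least $2\tau(X)=\frac14\mu(v)$.

Now suppose that $z\in\Lambda$ is added to $R$, so that all three edges of $X=\{z\}$ are deleted. Let $Y$ be a branching piece of degree $h$ that is reached by $j\ge1$ of them. The union of $X$, $Y$ and the at most three intermediate pieces between them has degree at most $3+h-2j$. If $j\ge h-1$, this is at most $5-h\le2$, and Rule~1 would have applied. Hence $j\le h-2$, and~$(\ast)$ applies to every such $Y$. Counting $X$ itself, the potential drops by at least $\tau(X)+3\tau(X)=\frac8{27}\mu(z)$.

The potential is nonnegative, so these drops sum to at most~\eqref{eq:initial}. This proves the first item of the lemma.

\paragraph{The treewidth.}
We can regard each block as built by merges too. The set $V(U_1)$ is the union of four single nodes, and $V(U_i)$ is the union of $V(U_{i-1})$ and at most two single nodes. Together with the merges of the procedure, this defines a rooted tree of subsets of $V$. Its root is $V$, its leaves are the single nodes, and every set has at most five children. By~\eqref{eq:block} and the invariant, every set in the tree has degree at most $4$ in the final graph $G_R$.

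Give the leaf $\{v\}$ the bag $\{v\}$. The bag of any other set contains, for each child $X$, the nodes of $X$ incident to an edge of $G_R$ that leaves $X$. Every bag has at most $20$ nodes. The bags containing a node $v$ form a path going up from its leaf. Both endpoints of an edge of $G_R$ lie in the bag of their lowest common ancestor. We thus have a tree decomposition of $G_R$.

In each bag, replace every node $v$ by the at most three squares through $v$, together with the star $\delta(v)$ if it belongs to $\cK$. The new bags have at most $80$ members. A square is connected in $G_R$, since no inner edge is deleted. So the bags containing any given member of $\cK$ form a subtree.

It remains to consider two members of $\cK$ that share an edge. If at least one is a square, then both replace a common node, so they lie in a common bag. Otherwise they are stars $\delta(u)$ and $\delta(v)$ with $u,v\notin R$. Then $uv$ is an edge of $G_R$, and again they lie in a common bag. Hence $\Omega(\cK)$ has treewidth at most $79$.\qed

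\section{Proof of Lemma~\ref{lem:theta}}\label{app:theta}

The two nodes of degree $3$ in a theta are its \emph{poles}, and the other three are its \emph{midpoints}. Two thetas are \emph{close} if they share two adjacent edges. Since $G$ has maximum degree at most $4$, thetas with a common pole are close. The transitive closure of closeness partitions the thetas into \emph{classes}. An edge \emph{belongs} to a class if it lies in one of its thetas. Two distinct classes are \emph{adjacent} if some edge belongs to both.

A \emph{slot} of a subgraph $U$ is a pair $(v,e)$ with $v\in V(U)$ and $e\in\delta(v)\setminus E(U)$. There are at most $4|V(U)|-2|E(U)|$ slots. Order each class so that every theta after the first is close to an earlier one.

\paragraph{Step 1: the union of a prefix of a class has at most eight slots.}
For a single theta, $4|V(U)|-2|E(U)|=8$. Each further theta shares a path on three nodes with the current union. List its other two nodes, with a pole first if there is one. Each of them has two neighbours in the theta among the nodes of the path and the nodes listed before it. So every new node brings two new edges of its own, and $4|V(U)|-2|E(U)|$ does not increase.

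\paragraph{Step 2: edges next to a shared edge belong to only one class.}
Let $O$ and $O'$ be thetas in different classes $\cU$ and $\cU'$ that share an edge $vw$. They have no common pole, so we may assume that $v$ is a pole of $O$ and $w$ is a pole of $O'$. Let $w'$ be the other pole of $O'$. We show that the two edges of $O'$ at $w$ other than $vw$ belong to no class except $\cU'$.

Suppose that one of them, $wz$, lies in a theta $O''\notin\cU'$. Then $w$ is a midpoint of $O''$ and $z$ is a pole of $O''$. Each of $O$ and $O''$ has a second edge at $w$. This edge is not in $O'$, because neither theta is close to $O'$. At most one edge at $w$ lies outside $O'$, so both thetas use the same edge $wu$.

Thus $O$ has poles $u,v$, and $O''$ has poles $u,z$. They share at least two edges at $u$, so they have a common midpoint $a\ne w$, which is adjacent to both $v$ and $z$. We have $a\ne w'$, since otherwise $O$ and $O'$ would share $vw$ and $vw'$. Now the theta with poles $v,z$ and midpoints $w,w',a$ shares $vw$ and $va$ with $O$, and it shares $vw$ and $vw'$ with $O'$. It is close to both, which contradicts $\cU\ne\cU'$.

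\paragraph{Step 3: every class is adjacent to at most two others.}
Keep the notation $O,O',v,w,w'$, and let $U$ be the union of the thetas in $\cU$. We find at least three slots of $U$ whose edges belong to $\cU'$ and to no other class.

Step~2 gives two such slots at $w$. Next consider the edge $vw'$ of $O'$. A theta outside $\cU'$ that contains it must have $v$ as a pole, and hence lies in $\cU$. If there is no such theta, then $(v,vw')$ is a third slot. If there is one, then $w'\in V(U)$, and Step~2 applied to the shared edge $vw'$ gives two more slots at $w'$.

Different adjacent classes therefore account for disjoint sets of at least three slots of $U$. By Step~1, there are at most two such classes.

\paragraph{Step 4: a path decomposition.}
Fix a component of the overlap graph. By Step~3, its classes form a path or a cycle $\cU_1,\dots,\cU_h$ under adjacency. List its thetas class by class as $O_1,\dots,O_s$, using the chosen order within each class. Let $W_i=O_1\cup\dots\cup O_i$ and $W_0=\emptyset$.

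An edge set \emph{splits} a theta if it contains some but not all of its edges. A theta is connected, so if it is split by $E(U)$, then it contains the edge of a slot of $U$. By Step~1, the union of a prefix of a class splits only $O(1)$ thetas.

Let $O_i\in\cU_j$, and let $O$ be a theta split by $W_i$. Then $O$ lies in none of $\cU_1,\dots,\cU_{j-1}$, and among these classes only $\cU_1$ and $\cU_{j-1}$ can be adjacent to the class of $O$. So $O$ is split by the union of the prefix of $\cU_j$ ending at $O_i$, or (if $j>1$) by the union of $\cU_1$ or of $\cU_{j-1}$. Hence every $W_i$ splits $O(1)$ thetas.

Let $B_i$ be the set of thetas that meet $W_i$ and are not contained in $W_{i-1}$. Each member of $B_i$ meets $O_i$ or is split by $W_{i-1}$, so $|B_i|=O(1)$. The indices $i$ for which $B_i$ contains a given theta of the component form a nonempty interval. Two thetas sharing an edge $e$ both lie in $B_i$, where $i$ is the first index with $e\in W_i$. So $B_1,\dots,B_s$ is a path decomposition of the component, and its width is bounded by an absolute constant.\qed

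\end{document}
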